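\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\n}{\mathbf{n}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential bases of Hamiltonian Lie algebras]%
{Exponential bases of non-graded\\ Hamiltonian Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caranti and Mattarei identified the Hamiltonian Lie algebra $H(2:\n;\omega_2)$ with a Block algebra
in two ways, constructed a thin grading with diamonds of finite type,
and determined the derivations and the second cohomology group.
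We give short, self-contained proofs of these theorems, with their explicit formulas
and in the same generality.
Each identification reduces to a $2\times 2$ determinant, and the thin grading
is read off the second identification by comparing coefficients.
Derivations and cocycles are found by raising an inner derivation to the $p$th power.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Thin Lie algebras were introduced in~\cite{CMNS} as a tool for studying pro-$p$ groups
with a narrow lattice of normal subgroups.
They are graded over the positive integers, with components of dimension at most two,
and are described by the positions and the \emph{types} of their two-dimensional components, the \emph{diamonds}.
Many of the known examples are loop algebras of finite-dimensional simple modular Lie algebras.
To construct such an example one has to recognize the simple algebra,
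and then find the right cyclic grading on it.

Caranti and Mattarei~\cite{CM05} did this for the thin algebras of~\cite{CM99}
which have their second diamond in degree $2q-1$, for a power $q$ of the characteristic $p$,
and all diamonds of finite type.
The simple algebra involved is the Hamiltonian algebra $L=H(2:\n;\omega_2)$,
also denoted by $H(2;\underline{n};\Phi(\tau))^{(1)}$.
For $p>3$ it was known to be one of the algebras of Albert and Frank~\cite{AF} and Block~\cite{Bl},
by an argument which depends on a classification of differential forms
(see~\cite[Lemma~1.8.3]{BW} and the discussion in~\cite[Section~3]{CM05}).
Caranti and Mattarei made that identification explicit in every characteristic.

Their paper contains five theorems, proved by different methods.
The isomorphism of $L$ with an algebra of Albert and Frank (Theorem~6.1 there)
is checked on a presentation which comes from work of Shalev~\cite{Sha}.
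The thin grading (Theorem~7.2) is obtained by finding a Jordan basis for an inner derivation
and working out its multiplication table.
A second isomorphism with a Block algebra (Theorem~8.1) is obtained by matching
that thin structure with the one computed in~\cite{CM99}.
The derivations (Theorem~6.2) require the solution of a functional equation in two variables,
and the second cohomology group (Theorem~4.2) is deduced from them through an associative form.

Here we prove all five theorems from two observations.
The first is that the Poisson bracket of two exponentials is their product times a determinant
of logarithmic derivatives.
Both isomorphisms send the Block basis to multiples of exponentials,
and so each can be verified by evaluating one $2\times 2$ determinant.
This lets us reverse the order of the argument in~\cite{CM05}:
the second isomorphism comes first, and is a generating function for the thin grading.
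The other observation is that the $p$th power of the adjoint action of a Block basis element is diagonal.
It disposes at once of all derivations and cocycles of nonzero degree.

The statements and formulas are those of~\cite{CM05}, apart from some extra generality
in Theorems~\ref{thm:second}, \ref{thm:derivations} and~\ref{thm:H2}, and the tools have a long history.
Group algebras with commuting derivations were used to construct simple Lie algebras in~\cite{Ree,JR},
and brackets on truncated polynomial rings in~\cite{Schafer}.
The closest later method that we know is the \emph{grading switching} of Mattarei and Avitabile~\cite{Mat,AM15},
which applies Artin--Hasse exponentials or Laguerre polynomials of a derivation to a given grading.
In~\cite{AM14} it leads to graded bases of other Hamiltonian algebras, written in terms of generalized powers,
whose products are then computed separately.
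The use of $p$th powers to prove the vanishing of cohomology is also familiar, see~\cite{Dzhu}.
Our contribution consists of the factorization~\eqref{eq:F}, the two determinant calculations,
and the resulting short route to the theorems.
No result of the papers cited is needed in the proofs.

Section~\ref{sec:generalities} contains the definitions and a criterion for recognizing a Block basis of $L$.
We apply the criterion twice in Section~\ref{sec:Block}, and deduce the thin grading in Section~\ref{sec:thin}.
Section~\ref{sec:cohomology} deals with derivations and cohomology.

\section{Generalities about Hamiltonian algebras and Block algebras}\label{sec:generalities}

Throughout, $\F$ is a field of arbitrary characteristic $p>0$, and $0^0=1$.
Given a pair $\n=(n_1,n_2)$ of positive integers we write
\[
n=n_1+n_2,\qquad P=p^{n_1},\qquad q=p^{n_2}.
\]
The divided power algebra $\OO$ is the commutative associative algebra with basis
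$x^{(i)}y^{(j)}$, for $0\le i<P$ and $0\le j<q$, where
$x^{(i)}x^{(k)}=\binom{i+k}{i}x^{(i+k)}$, and similarly for $y$.
The binomial coefficient vanishes in $\F$ when $i+k\ge P$.
The derivations $\partial_x$ and $\partial_y$ lower the corresponding exponent by one,
and we write $f_x$ and $f_y$ for their values on $f$.
Put $\bar x=x^{(P-1)}$, $\bar y=y^{(q-1)}$ and $e=\bar x\bar y$. Then
\begin{equation}\label{eq:top}
\bar x\,x^{(i)}=0\quad\text{and}\quad \bar y\,y^{(j)}=0\qquad\text{for $i,j>0$,}
\end{equation}
and in particular $e^2=0$.
We use the usual Poisson model of $L=H(2:\n;\omega_2)$, in which the results of~\cite{CM05} are formulated.
Thus $L$ is the space $\OO/\F 1$, of dimension $p^n-1$, with the Lie bracket induced by
\[
\{f,g\}=(1+e)(f_yg_x-f_xg_y).
\]
An element of $\OO$ and its image in $L$ are denoted by the same symbol.

For $\xi=(u,v)$ and $\eta=(u',v')$ in $\F^2$ put $\kappa(\xi,\eta)=vu'-uv'$.
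Let $G$ be a finite additive subgroup of $\F^2$ which spans $\F^2$ over $\F$.
The \emph{Block algebra} $B(G)$ has a basis of elements $b_\xi$, for $0\neq\xi\in G$, with
\[
[b_\xi,b_\eta]=\kappa(\xi,\eta)\,b_{\xi+\eta},\qquad\text{where $b_0=0$.}
\]

\begin{lemma}\label{lemma:criterion}
Let $G$ have order $p^n$, and let $F$ be a homomorphism from $G$ to the group of units of $\OO$.
Suppose that there is a $2\times2$ matrix $M$ over $\OO$, with $\det M=1-e$, such that
\begin{equation}\label{eq:M}
\begin{pmatrix}F(\xi)_x\\ F(\xi)_y\end{pmatrix}
=F(\xi)\,M\begin{pmatrix}u\\ v\end{pmatrix}
\qquad\text{for all $\xi=(u,v)\in G$.}
\end{equation}
Then the elements $F(\xi)$ form a basis of $\OO$, and
\begin{equation}\label{eq:bracket}
\{F(\xi),F(\eta)\}=\kappa(\xi,\eta)\,F(\xi+\eta).
\end{equation}
Consequently, $b_\xi\mapsto F(\xi)$ defines an isomorphism of $B(G)$ onto $L$.
\end{lemma}

\begin{proof}
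Because determinants are multiplicative we have
\[
\{F(\xi),F(\eta)\}=(1+e)(\det M)\,\kappa(\xi,\eta)\,F(\xi)F(\eta),
\]
and~\eqref{eq:bracket} follows from $(1+e)(1-e)=1$.
The matrix $M$ is invertible, and the two entries of the column $M^{-1}(\partial_x,\partial_y)^{\mathsf T}$
are linear operators on $\OO$.
By~\eqref{eq:M} they have $F(u,v)$ as a common eigenvector, with eigenvalues $u$ and $v$.
Hence the $p^n$ elements $F(\xi)$ are linearly independent.
The last assertion follows because $F(0)=1$.
\end{proof}

We will build $F$ from the exponentials
\[
E(u,v)=\sum_{i=0}^{P-1}\sum_{j=0}^{q-1}u^iv^j\,x^{(i)}y^{(j)}.
\]
The binomial theorem gives $E(\xi)E(\eta)=E(\xi+\eta)$ for $\xi,\eta\in\F^2$, and $E(0)=1$.
The element $g=\sum_{i<P}u^ix^{(i)}$ satisfies $g_x=ug-u^P\bar x$, and $\bar x=\bar xg$ by~\eqref{eq:top}.
Arguing in the same way for $y$, we find that $E=E(u,v)$ satisfies
\begin{equation}\label{eq:dE}
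E_x=(u-u^P\bar x)\,E,\qquad E_y=(v-v^q\bar y)\,E.
\end{equation}

\section{Two realizations of $H(2:\n;\omega_2)$ as a Block algebra}\label{sec:Block}

The factors in~\eqref{eq:dE} become linear in $(u,v)$ on any group where $u^P$ and $v^q$ are linear in $(u,v)$.
We consider two such groups.

\subsection{The algebras of Albert and Frank}\label{subsec:AF}
Assume that $\F$ contains $\F_{p^n}$, and let
\begin{equation}\label{eq:G}
G=\{(u,v)\mid u^P=v,\ v^q=u\}=\{(v^q,v)\mid v\in\F_{p^n}\}.
\end{equation}
This group spans $\F^2$, because it contains $(1,1)$ and a pair with $u\neq v$.
By~\eqref{eq:dE} the restriction of $E$ to $G$ satisfies~\eqref{eq:M} with
\[
M=\begin{pmatrix}1&-\bar x\\ -\bar y&1\end{pmatrix},
\qquad \det M=1-e.
\]
Hence $b_\xi\mapsto E(\xi)$ is an isomorphism of $B(G)$ onto $L$, by Lemma~\ref{lemma:criterion}.

To invert it, put $N=p^n-1$ and $z_{iq+j}=x^{(i)}y^{(j)}$, so that
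$E(v^q,v)=\sum_{m=1}^{N}v^mz_m$ in $L$.
The sum of $v^k$ over $v\in\F_{p^n}^\ast$ equals $-1$ if $N$ divides $k$, and vanishes otherwise. Therefore,
\begin{equation}\label{eq:inverse}
z_m=-\sum_{v\in\F_{p^n}^\ast}v^{-m}E(v^q,v)\qquad\text{in $L$, for $1\le m\le N$.}
\end{equation}

For $0\le a<b<a+n$, the algebra of Albert and Frank $AF(a,b,n,p)$ has basis $e_\xi$, for $\xi\in\F_{p^n}^\ast$, and product
$[e_\xi,e_\eta]=(\xi^{p^a}\eta^{p^b}-\xi^{p^b}\eta^{p^a})\,e_{\xi+\eta}$.
When $n_2=b-a$ this is just $B(G)$, with the elements of $G$ written as $(\xi^{p^b},\xi^{p^a})$.
Thus we have proved~\cite[Theorem~6.1]{CM05}.

\begin{theorem}\label{thm:AF}
Let $\n=(n-b+a,b-a)$. In every characteristic $p>0$, the formulas
\[
\sigma(e_\xi)=\sum_{\substack{0\le i<P,\ 0\le j<q\\ (i,j)\neq(0,0)}}\xi^{ip^b+jp^a}x^{(i)}y^{(j)},
\qquad
\sigma^{-1}(x^{(i)}y^{(j)})=-\sum_{\xi\in\F_{p^n}^\ast}\xi^{-ip^b-jp^a}e_\xi
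\]
define an isomorphism $\sigma:AF(a,b,n,p)\to H(2:\n;\omega_2)$ and its inverse.
\end{theorem}

\subsection{A Block algebra over a product of two fields}\label{subsec:second}
Now assume that $\F$ contains $\F_P$, $\F_q$, and an element $\varepsilon$ with $\varepsilon^{q-1}=-1$. Let
\[
G=\{(u,v)\mid u^P=u,\ v^q=-v\}=\F_P\times\varepsilon^{-1}\F_q.
\]
This time the exponential needs a correcting factor, and we set
\begin{equation}\label{eq:F}
F(u,v)=(1+h)\,E(u,v),\qquad\text{where}\quad h=-u\,x\bar y+v\,\bar xy.
\end{equation}
The derivatives of $h$ are
\[
h_x=-u\,\bar y+v\,x^{(P-2)}y,\qquad h_y=-u\,xy^{(q-2)}+v\,\bar x.
\]
Each of the six monomials appearing in $h$, $h_x$ and $h_y$ annihilates both $x\bar y$ and $\bar xy$.
This is clear from~\eqref{eq:top}, except for $x^{(P-2)}y\cdot\bar xy$ when $P=2$
and $xy^{(q-2)}\cdot x\bar y$ when $q=2$; but then $p=2$, and so $x^2=y^2=0$.
It follows that $(u,v)\mapsto 1+h$ is a homomorphism, and hence so is $F$.
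It also follows that $(1+h)_x=h_x(1+h)$ and $(1+h)_y=h_y(1+h)$.
Adding $h_x$ and $h_y$ to the factors in~\eqref{eq:dE}, we obtain~\eqref{eq:M} with
\[
M=\begin{pmatrix}1-\bar x-\bar y& x^{(P-2)}y\\ -xy^{(q-2)}&1+\bar x+\bar y\end{pmatrix}.
\]
Since $xx^{(P-2)}=-\bar x$ and $yy^{(q-2)}=-\bar y$, we have
\[
\det M=1-(\bar x+\bar y)^2+\bar x\bar y=1-e.
\]
Thus Lemma~\ref{lemma:criterion} applies to $F$.

We expand~\eqref{eq:F} in powers of $v$, using~\eqref{eq:top} and the rules
$xx^{(i-1)}=ix^{(i)}$ and $yy^{(j-1)}=jy^{(j)}$.
For $\alpha\in\F_P$ the result is $F(\alpha,v)=\sum_{j=0}^{q-1}v^jw_{j,\alpha}$, where
\begin{equation}\label{eq:w}
\begin{aligned}
w_{0,\alpha}&=\sum_{i=0}^{P-1}\alpha^i\bigl(x^{(i)}-i\,x^{(i)}\bar y\bigr),\\
w_{j,\alpha}&=j\,\bar xy^{(j)}+\sum_{i=0}^{P-1}\alpha^ix^{(i)}y^{(j)}\qquad\text{for $0<j<q$.}
\end{aligned}
\end{equation}
The images of these elements in $L$ are called $\bar e_{1,\alpha}$ and $e_{1-j,\alpha}$ in~\cite{CM05}.
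Writing $v=\beta/\varepsilon$ and multiplying~\eqref{eq:bracket} by $\varepsilon^2$ we reach the following result.
Its case $n_1=1$, where one may take $\F=\F_{q^2}$, is~\cite[Theorem~8.1]{CM05}.

\begin{theorem}\label{thm:second}
Let $A$ be the Lie algebra over $\F$ with basis $f_{\alpha,\beta}$, for $(0,0)\neq(\alpha,\beta)\in\F_P\times\F_q$, and product
$[f_{\alpha,\beta},f_{\alpha',\beta'}]=(\alpha'\beta-\alpha\beta')f_{\alpha+\alpha',\beta+\beta'}$.
Then
\[
\tau(f_{\alpha,\beta})=\varepsilon F(\alpha,\beta/\varepsilon)=\sum_{j=0}^{q-1}\varepsilon^{1-j}\beta^j\,w_{j,\alpha}
\]
defines an isomorphism $\tau:A\to H(2:\n;\omega_2)$.
\end{theorem}

\section{A thin grading of $H(2:(1,n_2);\omega_2)$}\label{sec:thin}

We begin with arbitrary $n_1$, and assume only that $\F$ contains $\F_P$.
The elements~\eqref{eq:w} are then defined over $\F$.
To check their independence and compute their products we may enlarge the field,
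and so use Subsection~\ref{subsec:second}.

The span of the $p^n$ elements $w_{j,\alpha}$ contains every $F(\alpha,v)$, and so they form a basis of $\OO$.
Omitting $w_{0,0}=1$, which is zero in $L$, leaves a basis of $L$.
Equation~\eqref{eq:bracket} reads
\begin{equation}\label{eq:generating}
\sum_{j,l=0}^{q-1}v^jt^l\,\{w_{j,\alpha},w_{l,\beta}\}
=(\beta v-\alpha t)\sum_{m=0}^{q-1}(v+t)^m\,w_{m,\alpha+\beta}
\end{equation}
for $\alpha,\beta\in\F_P$ and $v,t\in\varepsilon^{-1}\F_q$.
After replacing $v^q$ with $-v$ and $t^q$ with $-t$, both sides have degree less than $q$ in each of $v$ and $t$.
Since each variable takes $q$ values, we may then compare coefficients.
The replacement preserves total degrees modulo $q-1$.
Hence $\{w_{j,\alpha},w_{l,\beta}\}$ involves only those $w_{m,\alpha+\beta}$ with $m+1\equiv j+l\pmod{q-1}$,
and we obtain the grading of~\cite[Lemma~7.1]{CM05}.

\begin{lemma}\label{lemma:grading}
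Assigning degree $(1-j,\alpha)$ to $w_{j,\alpha}$ defines a grading of $L$ over the group $\Z/(q-1)\Z\times\F_P$.
\end{lemma}

We recall the terminology of~\cite{CM99,CM05}. Iterated brackets are left-normed.

\begin{definition}
A cyclic grading $S=\bigoplus_k S_k$ of a Lie algebra is \emph{thin} if $\dim S_1=2$
and the \emph{covering property} holds: $[f,S_1]=S_{k+1}$ whenever $0\neq f\in S_k$.
Its two-dimensional components are the \emph{diamonds}.
With respect to a basis $X,Y$ of $S_1$, a diamond $S_k$ with $S_{k-1}=\langle U\rangle$ has \emph{finite type} $\lambda\in\F$ if
\[
[U,X,Y]+[U,Y,X]=0=[U,Y,Y]\qquad\text{and}\qquad [U,Y,X]=\lambda\,[U,X,X].
\]
\end{definition}

The loop algebra $\bigoplus_{k>0}S_k\otimes T^k$ of a thin grading is an infinite-dimensional thin Lie algebra,
in which the same diamonds are repeated periodically.

Now let $n_1=1$.
The grading group is cyclic of order $p(q-1)$, generated by $(1,1)$, and we write $L_k$ for the component of degree $k\cdot(1,1)$.
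Reading the second subscript of $w$ modulo $p$, we have
\[
L_k=\begin{cases}
\langle w_{j,k}\rangle&\text{if $k\equiv 1-j\pmod{q-1}$ with $1\le j\le q-2$,}\\
\langle w_{0,k},\,w_{q-1,k}\rangle&\text{if $k\equiv 1\pmod{q-1}$.}
\end{cases}
\]
A component of the second kind is a diamond unless $p$ divides $k$, in which case $w_{0,k}=0$.
In particular, $X=w_{0,1}$ and $Y=w_{q-1,1}$ form a basis of $L_1$.

Suppose first that $q>2$.
Take $\beta=1$ in~\eqref{eq:generating} and extract the coefficients of $t^0$ and of $t^{q-1}$.
Only the terms with $m=q-2$ and $m=q-1$ contribute to the latter, and we find
\begin{align}
\sum_{j=0}^{q-1} v^j\{w_{j,\alpha},X\}&=\sum_{j=1}^{q-1}v^j\,w_{j-1,\alpha+1}-v\,w_{q-1,\alpha+1},\label{eq:X}\\
\sum_{j=0}^{q-1} v^j\{w_{j,\alpha},Y\}&=-\alpha\,w_{q-2,\alpha+1}+(\alpha+1)\,v\,w_{q-1,\alpha+1}.\label{eq:Y}
\end{align}
For $j\ge2$ these say that $\{w_{j,\alpha},X\}=w_{j-1,\alpha+1}$ and $\{w_{j,\alpha},Y\}=0$.
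This proves the covering property in all degrees not congruent to $0$ or $1$ modulo $q-1$.

For the other degrees let $k\equiv1\pmod{q-1}$, so that $U=w_{1,k-1}$ spans $L_{k-1}$ and $W=w_{q-2,k+1}$ spans $L_{k+1}$.
By~\eqref{eq:X} and~\eqref{eq:Y} we have
\[
\{U,X\}=w_{0,k}-w_{q-1,k},\qquad \{U,Y\}=k\,w_{q-1,k},
\]
and these elements span $L_k$, whether $p$ divides $k$ or not.
Next, an arbitrary element $f=a\,w_{0,k}+b\,w_{q-1,k}$ of $L_k$ satisfies
\[
\{f,X\}=b\,W,\qquad \{f,Y\}=-ak\,W,
\]
and both vanish only if $f=0$.
Hence the grading is thin.
The last two displays also give
\[
\{U,X,X\}=-W,\qquad \{U,Y,X\}=kW=-\{U,X,Y\},\qquad \{U,Y,Y\}=0,
\]
and so the type of $L_k$ is $-k$.
When $p$ divides $k$ we have $\{U,Y\}=0$ and $\{L_k,Y\}=0$,
and $L_k$ is what is called a \emph{fake} diamond, of type zero.

If $q=2$ then $L$ has dimension three, with $L_0$ spanned by $U=w_{1,0}$.
Here~\eqref{eq:generating} gives $\{Y,X\}=U$, $\{U,X\}=X+Y$ and $\{U,Y\}=Y$.
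Thus the covering property holds again, and the diamond has type $1$ because
$\{U,X,X\}=\{U,X,Y\}=\{U,Y,X\}=U$ and $\{U,Y,Y\}=0$.

This proves~\cite[Theorem~7.2]{CM05}, in the following precise form.

\begin{theorem}\label{thm:thin}
Let $n_1=1$. Over any field of characteristic $p>0$, the grading of $H(2:\n;\omega_2)$ in Lemma~\ref{lemma:grading}
is thin with respect to the generator $(1,1)$.
Its diamonds are the components of degree $q+\lambda(q-1)$ with $\lambda\not\equiv0\pmod p$,
and the diamond in that degree has type $\lambda$.
Thus the types are finite and follow an arithmetic progression.
Every one-dimensional component which is not followed by a diamond is centralized by $Y$.
\end{theorem}

\section{The derivations and the second cohomology group of $H(2:\n;\omega_2)$}\label{sec:cohomology}

Let $B=B(G)$ be any of the Block algebras of Section~\ref{sec:generalities}.
It is graded over $G$, and its component of degree zero vanishes.
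Since $\kappa(\xi,\eta+k\xi)=\kappa(\xi,\eta)$ and $p\xi=0$, we have
\begin{equation}\label{eq:power}
(\ad b_\xi)^p\,b_\eta=\kappa(\xi,\eta)^p\,b_\eta.
\end{equation}
This formula will take care of all nonzero degrees $\theta\in G$,
because for each of them there is $\xi\in G$ with $\kappa(\xi,\theta)\neq0$.
In degree zero we use the following argument, which is taken from the proof of~\cite[Theorem~6.2]{CM05}.

\begin{lemma}\label{lemma:additive}
Let $c:G\to\F$ satisfy $c(0)=0$ and
\begin{equation}\label{eq:additive}
\kappa(\xi,\eta)\,\bigl(c(\xi+\eta)-c(\xi)-c(\eta)\bigr)=0\qquad\text{for all $\xi,\eta\in G$.}
\end{equation}
Then $c$ is additive.
\end{lemma}

\begin{proof}
We need only consider nonzero $\xi$ and $\eta$ on the same line through the origin of $\F^2$.
For $\theta\in G$ off that line we have
\[
c(\xi+\eta)+c(\theta)=c(\xi+\eta+\theta)=c(\xi)+c(\eta+\theta)=c(\xi)+c(\eta)+c(\theta).\qedhere
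\]
\end{proof}

If $G$ has order $p^n$ then the space $\Hom(G,\F)$ of additive maps has dimension $n$ over $\F$.
When $G$ is identified with a subfield $\F_{p^n}$ of $\F$, the $n$ automorphisms of that subfield form a basis.
For $p>3$ the next result goes back to Block~\cite{Bl}, and its last assertion is~\cite[Theorem~6.2]{CM05}.

\begin{theorem}\label{thm:derivations}
Every homogeneous derivation of $B$ of nonzero degree is inner.
The derivations of degree zero are the maps $b_\xi\mapsto c(\xi)b_\xi$ with $c\in\Hom(G,\F)$,
and they form a complement to $\ad(B)$ in $\Der(B)$.
In particular, the outer derivation algebra of $AF(a,b,n,p)$ has dimension $n$,
with a basis represented by the maps $e_\xi\mapsto\xi^{p^s}e_\xi$ for $0\le s<n$.
\end{theorem}

\begin{proof}
Let $D$ be a derivation of degree $\theta\neq0$, and choose $\xi\in G$ with $\kappa(\xi,\theta)\neq0$.
By~\eqref{eq:power} we have
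\[
\kappa(\xi,\theta)^p\,D=[(\ad b_\xi)^p,D]=\bigl(\ad(\ad b_\xi)\bigr)^p(D).
\]
The right-hand side lies in the ideal $\ad(B)$ of $\Der(B)$, and so $D$ is inner.

A linear map of degree zero has the form $b_\xi\mapsto c(\xi)b_\xi$, where we put $c(0)=0$.
The Leibniz rule for it is~\eqref{eq:additive}, and so Lemma~\ref{lemma:additive} applies.
Finally, $\Der(B)$ is graded over $G$, and $\ad(B)$ is a graded subspace with no component of degree zero.
\end{proof}

The same argument computes $H^2(B,\F)$.
Recall that a \emph{cocycle} is an alternating bilinear form $\varphi$ on $B$ such that
\begin{equation}\label{eq:cocycle}
\varphi([z,f],g)+\varphi(f,[z,g])=\varphi(z,[f,g])\qquad\text{for all $z,f,g\in B$,}
\end{equation}
and that the \emph{coboundaries} are the cocycles $(f,g)\mapsto\ell([f,g])$ with $\ell:B\to\F$ linear.
Special cases of the next result are in~\cite{Str,CM99,CM05};
see~\cite{DZ} for Block algebras in characteristic zero.

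\begin{theorem}\label{thm:H2}
If $p=2$ then $H^2(B,\F)=0$.
If $p$ is odd then $\Hom(G,\F)\cong H^2(B,\F)$, with $c$ corresponding to the class of the cocycle
\[
\chi_c(b_\xi,b_\eta)=\begin{cases}c(\xi)&\text{if $\xi+\eta=0$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Say that a form $\varphi$ has degree $\theta$ if $\varphi(b_\xi,b_\eta)=0$ whenever $\xi+\eta\neq\theta$.
Cocycles and coboundaries form graded spaces, so we may treat one degree at a time.

Let $\varphi$ be a cocycle of degree $\theta\neq0$, and choose $\xi\in G$ with $\kappa(\xi,\theta)\neq0$.
Define an operator $\Theta$ on bilinear forms by
$(\Theta\psi)(f,g)=\psi([b_\xi,f],g)+\psi(f,[b_\xi,g])$.
By~\eqref{eq:cocycle} it sends cocycles to coboundaries, and hence $\Theta^p\varphi$ is a coboundary.
As $\Theta$ is a sum of two commuting operators, \eqref{eq:power} gives
\[
(\Theta^p\varphi)(f,g)=\varphi((\ad b_\xi)^pf,g)+\varphi(f,(\ad b_\xi)^pg)=\kappa(\xi,\theta)^p\,\varphi(f,g).
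\]
Thus $\varphi$ is a coboundary.

A form of degree zero equals $\chi_c$ for a unique function $c$ with $c(0)=0$.
If $p=2$ then $c(\xi)=\chi_c(b_\xi,b_\xi)$, so the form is alternating only for $c=0$.
If $p$ is odd it is alternating exactly when $c(-\xi)=-c(\xi)$ for all $\xi$.
Condition~\eqref{eq:cocycle} need only be checked on the triples $b_\xi,b_\eta,b_{-\xi-\eta}$,
where it becomes~\eqref{eq:additive}.
Hence $\chi_c$ is a cocycle exactly when $c$ is additive.
Every coboundary of degree zero vanishes, because $[b_\xi,b_{-\xi}]=0$.
\end{proof}

It remains to write these classes in terms of divided powers, which gives~\cite[Theorem~4.2]{CM05}.
Congruences between pairs are understood modulo the subgroup of $\Z^2$ generated by $(P-1,q-1)$.

\begin{theorem}\label{thm:cocycles}
Let $\F$ have odd characteristic.
For $0<r\le n_2$ and $0<s\le n_1$ define bilinear forms on $L=H(2:\n;\omega_2)$ by their values on nonconstant monomials:
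\begin{align*}
\varphi_r(x^{(i)}y^{(j)},x^{(k)}y^{(l)})&=(-1)^{i+j}&&\text{if $(i+k,j+l)\equiv(0,p^r)$,}\\
\psi_s(x^{(i)}y^{(j)},x^{(k)}y^{(l)})&=(-1)^{i+j+1}&&\text{if $(i+k,j+l)\equiv(p^s,0)$,}
\end{align*}
all other values being zero.
These forms are cocycles, and their classes are a basis of $H^2(L,\F)$.
\end{theorem}

\begin{proof}
The assertion is unaffected by extending $\F$, so we may identify $L$ with $B(G)$ for the group~\eqref{eq:G}.
The $n$ functions $v^{p^r}$ and $u^{p^s}=v^{p^{n_2+s}}$ form a basis of $\Hom(G,\F)$.
We will show that $\chi_c-\varphi_r$ is a coboundary for $c=v^{p^r}$.
Interchanging $x,u,n_1$ with $y,v,n_2$ only changes the sign of the bracket,
so it will follow that $\chi_c+\psi_s$ is a coboundary for $c=u^{p^s}$.
Theorem~\ref{thm:H2} then gives the conclusion.

Let $c=v^{p^r}$, $m=iq+j$ and $m'=kq+l$. By~\eqref{eq:inverse} we have
\[
\chi_c(z_m,z_{m'})=(-1)^{m'}\sum_{v\in\F_{p^n}^\ast}v^{p^r-m-m'}.
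\]
Since $2\le m+m'\le 2N$, this vanishes unless $m+m'$ equals $p^r$ or $N+p^r$.
In those cases $m+m'$ is odd, and the value is $(-1)^m=(-1)^{i+j}$.
As $j+l\le 2q-2$, they occur exactly when $(i+k,j+l)$ is one of
\[
(0,p^r),\qquad (P-1,\,q-1+p^r),\qquad (P,\,p^r-1).
\]
(The pair $(1,0)$, which would arise for $p^r=q$, is excluded because both monomials are nonconstant.)
The first two pairs account for $\varphi_r$.
Thus $\chi_c-\varphi_r$ takes the value $(-1)^{i+j}$ when $(i+k,j+l)=(P,p^r-1)$, and zero otherwise.

Let $\ell(f)$ be the coefficient of $\bar xy^{(p^r-2)}$ in $f$.
This monomial is neither $1$ nor $e$.
Hence $\ell$ is defined on $L$, and the factor $1+e$ does not affect $\ell(\{z_m,z_{m'}\})$.
The latter vanishes unless $(i+k,j+l)=(P,p^r-1)$.
In that case $0<i<P$, whence $\binom{P-1}{i}=-\binom{P-1}{i-1}=(-1)^i$ in $\F$, and
\begin{align*}
\ell(\{z_m,z_{m'}\})
&=\binom{P-1}{i}\binom{p^r-2}{j-1}-\binom{P-1}{i-1}\binom{p^r-2}{j}\\
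&=(-1)^i\binom{p^r-1}{j}=(-1)^{i+j}.
\end{align*}
Therefore, $\chi_c-\varphi_r$ is the coboundary defined by $\ell$.
\end{proof}

\begin{rem}
For the matrix $M$ of Subsection~\ref{subsec:AF}, the second operator in the proof of Lemma~\ref{lemma:criterion} is
$D=\bar y\,\partial_x+(1+e)\,\partial_y$, and it multiplies $E(v^q,v)$ by $v$.
This is the nonsingular derivation which links $L$ with graded Lie algebras of maximal class in~\cite[Section~5]{CM05}.
By Theorem~\ref{thm:derivations} and extension of scalars, the powers $D,D^p,\ldots,D^{p^{n-1}}$
represent a basis of $\Der(L)/\ad(L)$ over every field of characteristic $p$.
\end{rem}

\end{document}
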